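\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{A short proof of stability in determination of a non-orientable surface from its Dirichlet-to-Neumann map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Korikov's theorem that a non-orientable surface with given boundary and Euler characteristic depends continuously, in the Teichm\"uller distance, on its Dirichlet-to-Neumann map. The perturbed surface is embedded conformally into an enlargement of the unperturbed one, and the position of its boundary is then corrected by an explicit formula. The argument does not distinguish between orientable and non-orientable surfaces. It yields a Lipschitz estimate in place of the H\"older estimate with exponent $1/3$.
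\end{abstract}

\smallskip

\noindent{\bf Keywords:}\,\,\,electric impedance tomography, non-orientable surfaces, Di\-rich\-let-to-Neumann map, Lipschitz stability, Teichm\"uller distance.

\section{Introduction}
\label{sec intro}

Throughout the paper, $(M,g)$ and $(M',g')$ are smooth compact connected Riemannian surfaces. They have a common non-empty boundary $\Gamma$, on which both metrics induce the same length element $dl$. The {\it Dirichlet-to-Neumann map} (DN map) of $(M,g)$ is the operator $\Lambda: u|_\Gamma\mapsto\partial_\nu u|_\Gamma$, where $u$ is harmonic in $M$ and $\nu$ is the outward unit normal. Primed symbols always refer to $(M',g')$ and never denote derivatives.

{\it Electric impedance tomography} asks to recover a surface from its DN map. By the theorem of Lassas and Uhlmann \cite{LU}, the map $\Lambda$ determines the class $[(M,g)]$ of the surface modulo conformal diffeomorphisms that are the identity on $\Gamma$. For non-orientable surfaces, see also \cite{BK21}. The stability problem is to show that surfaces with close DN maps have close classes. The topology has to be fixed here, because small handles change $\Lambda$ arbitrarily little \cite{ZNS}.

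We measure closeness as in \cite{K}. For a diffeomorphism $\beta: M\to M'$, the {\it dilatation} $K_\beta$ is the maximum over $M$ of the squared ratio of the larger singular value of $d\beta$ to the smaller one. Put
$$d_T([(M,g)],[(M',g')]):=\frac12\inf_\beta\log K_\beta,\qquad d_{op}(\Lambda',\Lambda):=\|\Lambda'-\Lambda\|_{H^1(\Gamma)\to L_2(\Gamma)},$$
where $\beta$ ranges over the diffeomorphisms that are the identity on $\Gamma$. Let $\mathscr{T}^-_{m,\Gamma}$ be the set of classes of non-orientable surfaces with boundary $(\Gamma,dl)$ and Euler characteristic $\chi(M)=m$. Let $\mathscr{D}^-_{m,\Gamma}$ be the set of their DN maps, and let $\mathscr{R}^-_{m,\Gamma}$ send $\Lambda$ to $[(M,g)]$. Stability for orientable surfaces was established by Belishev and Korikov \cite{BKstab,BKTeich}. Its non-orientable counterpart is the main theorem of \cite{K}.

\begin{theorem}[Korikov]
\label{main theorem}
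The solution map $\mathscr{R}^-_{m,\Gamma}$ is continuous from $(\mathscr{D}^-_{m,\Gamma},d_{op})$ to $(\mathscr{T}^-_{m,\Gamma},d_T)$.
\end{theorem}

More precisely, \cite{K} gives the local estimates $d_T\le C\,d_{op}^{1/3}$ for non-orientable surfaces and $d_T\le C\,d_{op}$ for orientable ones (we refer to the arXiv version of that paper). We prove the following statement, which contains Theorem \ref{main theorem} and both estimates.

\begin{theorem}
\label{Lipschitz theorem}
For every $(M,g)$, orientable or not, there are $t_0,C>0$ with the following property. If $\chi(M')=\chi(M)$ and $t:=d_{op}(\Lambda',\Lambda)\le t_0$, then there is a diffeomorphism $\beta: M\to M'$ which is the identity on $\Gamma$ and obeys
$$\log K_\beta\le Ct.$$
\end{theorem}

The proof in \cite{K}, the only earlier one known to us, has three stages. First, the traces of holomorphic functions on the orientable double cover are described by a cubic equation, whose perturbation theory produces the exponent $1/3$. Next, the images of two holomorphic embeddings are compared chart by chart, by estimating Cauchy-type integrals up to the boundary. Finally, $\beta$ is glued from a nearest-point map and a map given by semi-geodesic coordinates. Below, the first stage is replaced by the identity $w=d(w^2)/(2\,dw)$ and a count of zeros. The second is replaced by the maximum principle, and the third by a one-line extension formula. No result of \cite{K,BKstab,BKTeich} is used, nor is the uniqueness theorem.

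Several ideas are borrowed. The plan of passing to the double cover and perturbing the components of a holomorphic embedding is that of \cite{BKstab,BKTeich,K}. Enlarging both surfaces by a common piece and comparing Green functions on it goes back to \cite{LU}. Quotients of the forms $\partial u$, with $u$ harmonic, were used for reconstruction by Henkin and Michel \cite{HM}. The Gunning--Narasimhan theorem and an index count are combined by C\^arstea, Kar and Mishra \cite{CKM} in a uniqueness proof for the $p$-Laplacian. Our holomorphic retraction is a symmetric instance of the construction of Docquier and Grauert \cite{DG}. The extension formula is the classical one of Becker and Ahlfors \cite{Be,Ah}.

\section{Preliminaries}
\label{sec preliminaries}

The surface $(M,g)$ is fixed. The letter $C$ denotes constants that may depend on $(M,g)$ and on objects chosen on it, but not on $(M',g')$. We always assume $t\le t_0$, and we decrease $t_0$ finitely many times under the same convention. Functions are complex-valued, and conformal maps need not respect any orientation.

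\paragraph{Attaching a cylinder.}
Near each component of $\Gamma$, the surface $M$ has a conformal coordinate
$$z=x+iy\in\mathbb{C}/2\pi\mathbb{Z},\qquad -a\le y\le 0\qquad(0<a\le 1),$$
which is smooth up to $\Gamma=\{y=0\}$. Indeed, take for $y$ a suitable multiple of a harmonic function in a collar that vanishes on $\Gamma$ and is negative elsewhere, and for $x$ its conjugate. All components of $\Gamma$ are treated simultaneously, with the same notation.

We may assume that $dl=dx$. To achieve this, multiply $g$ and $g'$ by conformal factors with the same boundary values. This preserves dilatations and multiplies both DN maps by one fixed positive function, so $t$ changes by a bounded factor.

Attach the half-infinite cylinder $A=\{y\ge0\}$ to both surfaces:
$$N:=M\cup A,\qquad N':=M'\cup A.$$
On $N$, the coordinate $z$ simply continues across $\Gamma$. The surface $N'$ also has a smooth conformal structure extending those of $M'$ and $A$. To see this, take a coordinate $\xi+i\eta$ of the above kind on $M'$, with $x=h(\xi)$ and $\partial_\xi h>0$ on $\Gamma$. By Borel's lemma, there is a smooth function near $\Gamma$ in $M'$ with the Taylor series $\sum_k \partial_\xi^kh(\xi)(i\eta)^k/k!$. It is a coordinate which is conformal to infinite order on $\Gamma$, and we use it to continue $z$ from $A$ into $M'$. No bounds on this continuation are needed.

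If $u$ is harmonic near $M$ in $N$ and $u'$ is harmonic near $M'$ in $N'$, then
\begin{equation}
\label{Cauchy data}
\partial_yu=\Lambda u,\qquad \partial_yu'=\Lambda'u'\qquad\text{on }\Gamma.
\end{equation}
We recall that $\Lambda$ is a non-negative self-adjoint pseudo-differential operator of order one whose principal symbol is the length of the covector \cite{LeeU}.

\paragraph{Orientable double cover.}
Let $\pi: Y\to N$ be the orientation cover, whose points are the orientations of the tangent planes of $N$. It is a Riemann surface with one or two components, none of them compact. Its deck transformation $\tau$ is antiholomorphic, and we identify $\tau$-invariant functions on $Y$ with functions on $N$. If $w$ is holomorphic on $Y$, then so is $w^*:=\overline{w\circ\tau}$. Moreover,
\begin{equation}
\label{harmonic from holomorphic}
u:=w+w\circ\tau\ \text{ is harmonic on } N,\qquad \partial u=dw\ \text{ on } Y,
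\end{equation}
where $\partial u$ is the $(1,0)$-part of $du$. The same applies to the cover $\pi': Y'\to N'$.

The covers $Y$ and $Y'$ have the part $\{y\ge0\}$ in common. It consists of two copies of $A$, with the holomorphic coordinates $z$ and $\overline z$. On this part we compare primed and unprimed objects, using the metric $|dz|$. For $s\ge0$, put
$$N_s:=M\cup\{0\le y\le s\},\qquad Y_s:=\pi^{-1}(N_s),$$
and define $N'_s$, $Y'_s$ likewise. Then $\partial Y_s=\partial Y'_s$, $\chi(Y_s)=2\chi(M)$ and $\chi(Y'_s)=2\chi(M')$.

\paragraph{Holomorphic functions and embeddings.}
We use three classical theorems.
\begin{enumerate}[(A)]
\item Every open Riemann surface carries a holomorphic function whose differential has no zeros \cite{GN}. We fix such a function $w_0$ on $Y$.
\item Every open Riemann surface has a proper holomorphic embedding into some $\mathbb{C}^n$ \cite{Na}. (If $Y$ has two components, an extra locally constant coordinate separates their images.)
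\item A closed complex submanifold of $\mathbb{C}^n$ is the common zero set of the entire functions that vanish on it. This is a standard consequence of Cartan's Theorem A; see \cite[Chapter VII]{Ho}.
\end{enumerate}

\paragraph{Counting zeros and preimages.}
Let $S$ be a compact bordered Riemann surface without closed components, and let $\gamma$ be a positively oriented tangent field on $\partial S$. Suppose that a holomorphic $1$-form $\omega$ on $S$ has no zeros on $\partial S$. By the Poincar\'e--Hopf formula,
\begin{equation}
\label{index}
\#\{\text{zeros of }\omega\}={\rm wind}\,\omega(\gamma)-\chi(S).
\end{equation}
Here zeros are counted with multiplicity, and ${\rm wind}$ is the total winding number about $0$ along $\partial S$. We also need the argument principle in the following form.

\begin{lemma}
\label{degree lemma}
Let $\Omega\subset Y$ be a compact smoothly bounded region. Let $F: S\to Y$ be a smooth map that takes $\partial S$ diffeomorphically onto $\partial\Omega$, preserving the boundary orientations. If $F$ is holomorphic, or is an orientation-preserving local diffeomorphism, then it maps ${\rm int}\,S$ diffeomorphically onto ${\rm int}\,\Omega$.
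\end{lemma}
\begin{proof}
The chains $F(S)$ and $\Omega$ have the same boundary, and $H_2(Y;\mathbb{Z})=0$. So $F$ has degree $1$ over ${\rm int}\,\Omega$ and degree $0$ outside $\Omega$. All local degrees are positive. Hence each point of ${\rm int}\,\Omega$ has exactly one preimage, which is simple, and points outside $\Omega$ have none. Since $F$ is open on ${\rm int}\,S$, no interior point goes to $\partial\Omega$.
\end{proof}

\paragraph{Outline of the proof.}
In Section \ref{sec functions}, we show that each holomorphic function on $Y$ is within $Ct$, on the common cylinders, of a holomorphic function on $Y'_3$. In Section \ref{sec embedding}, this gives a conformal embedding $\psi: N'_2\to N$ which moves the points of $\Gamma$ by at most $Ct$. In Section \ref{sec diffeomorphism}, we extend $\psi|_\Gamma$ to a near-conformal diffeomorphism $F: M\to\psi(M')$ and put $\beta:=\psi^{-1}\circ F$.

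\section{Comparison of harmonic and holomorphic functions}
\label{sec functions}

The closeness of $\Lambda'$ to $\Lambda$ enters the proof only through the next lemma.

\begin{lemma}
\label{harmonic lemma}
Let $s\in\{2,3,4\}$. Let $u$ be harmonic near $M$ in $N$, and let $u'$ be harmonic near $M'$ in $N'$. Suppose that the difference $\phi=u'-u$, defined for small $y\ge0$, extends to a smooth harmonic function on $\{0\le y\le s\}$. Then
\begin{equation}
\label{harmonic estimate}
|\nabla\phi|\le Cy^{-1/2}\Big(t\|u\|_{H^1(\Gamma)}+\max_{y=s}|\phi|\Big)\qquad(0<y\le s-1),
\end{equation}
with $C$ independent of $u$ and $u'$.
\end{lemma}
\begin{proof}
Put $b:=\max_{y=s}|\phi|$ and $f:=\phi|_\Gamma=\sum_kf_ke^{ikx}$. Write $\phi=\phi_0+\phi_1$ with
$$\phi_0:=\sum_kf_k\,\frac{\sinh|k|(s-y)}{\sinh|k|s}\,e^{ikx},$$
where the fraction means $1-y/s$ for $k=0$. The harmonic function $\phi_1$ vanishes at $y=0$ and is bounded by $b$. Reflection in $\{y=0\}$ and the interior gradient estimate give $|\nabla\phi_1|\le Cb$ for $0\le y\le s-1$. By the Cauchy--Schwarz inequality,
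$$|\nabla\phi_0|\le C\sum_k(1+|k|)\,|f_k|\,e^{-|k|y}\le Cy^{-1/2}\|f\|_{H^1(\Gamma)}.$$

It remains to bound $f$. On $\Gamma$ we have $\partial_y\phi_0=-Bf$, where $B$ is the Fourier multiplier $|k|\coth|k|s\ge1/s$. By (\ref{Cauchy data}), $\partial_y\phi=\Lambda'(u+f)-\Lambda u$ on $\Gamma$. Therefore
$$(\Lambda+B)f=\partial_y\phi_1-(\Lambda'-\Lambda)(u+f).$$
The operator $\Lambda+B$ is elliptic of order one and positive definite, so it is an isomorphism from $H^1(\Gamma)$ onto $L_2(\Gamma)$. Hence
$$\|f\|_{H^1(\Gamma)}\le C\big(b+t\|u\|_{H^1(\Gamma)}+t\|f\|_{H^1(\Gamma)}\big).$$
For small $t$, the last term is absorbed by the left-hand side.
\end{proof}

\begin{lemma}
\label{holomorphic lemma}
Let $w$ be holomorphic on $Y$. For sufficiently small $t$, there is a holomorphic function $w'$ on $Y'_3$ such that
\begin{equation}
\label{holomorphic estimate}
|w'-w|\le Ct\qquad(0\le y\le3).
\end{equation}
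The constant and the bound on $t$ depend on $w$.
\end{lemma}
\begin{proof}
{\it Step 1: differentials.} Let $u=w+w\circ\tau$. Let $u'$ be the harmonic function on $N'_4$ that equals $u$ at $y=4$. Then $\omega':=\partial u'$ is a holomorphic $1$-form on $Y'_4$. By (\ref{harmonic from holomorphic}) and Lemma \ref{harmonic lemma} with $s=4$,
$$|\omega'-dw|\le Ct\qquad(2\le y\le3).$$

{\it Step 2: functions.} Suppose first that $dw$ has no zeros on $Y_3$. Applying Step 1 to $w$ and to $w^2/2$, we get holomorphic forms $\omega'_1$, $\omega'_2$ on $Y'_4$ with
$$|\omega'_1-dw|+|\omega'_2-w\,dw|\le Ct\qquad(2\le y\le3).$$
For small $t$, the forms $\omega'_1$ and $dw$ have the same winding number along $\partial Y'_3=\partial Y_3$. Apply (\ref{index}) to both of them. We find that
\begin{equation}
\label{zero count}
\#\{\text{zeros of }\omega'_1\text{ in }Y'_3\}=\chi(Y_3)-\chi(Y'_3)=2\big(\chi(M)-\chi(M')\big),
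\end{equation}
which is zero by assumption. Thus $w':=\omega'_2/\omega'_1$ is holomorphic on $Y'_3$, and $|w'-w|\le Ct$ for $2\le y\le3$.

A general $w$ can be written as $(w+cw_0)-cw_0$. For a large constant $c$, neither term has critical points on $Y_3$. So a function $w'$ with the same two properties exists for every $w$.

{\it Step 3: the estimate down to $\Gamma$.} Apply Lemma \ref{harmonic lemma} with $s=3$ to $u=w+w\circ\tau$ and $u'=w'+w'\circ\tau'$. By Step 2, $|u'-u|\le Ct$ at $y=3$. In view of (\ref{harmonic from holomorphic}), we obtain
$$|d(w'-w)|=|\partial(u'-u)|\le Ct\,y^{-1/2}\qquad(0<y\le2).$$
Integration in $y$, starting from $y=2$, gives (\ref{holomorphic estimate}).
\end{proof}

\section{Conformal embedding of the perturbed surface}
\label{sec embedding}

\begin{prop}
\label{embedding prop}
For sufficiently small $t$, there is a conformal embedding $\psi: N'_2\to N_3$ which is holomorphic in the coordinate $z$ for $y>0$ and obeys
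\begin{equation}
\label{psi estimate}
|\psi(z)-z|\le Ct\qquad(0\le y\le2).
\end{equation}
\end{prop}
\begin{proof}
{\it Step 1: a retraction onto $Y$.} By (B), choose a proper holomorphic embedding $(w_1,\dots,w_n)$ of $Y$. Put $w:=(w_0,w_1,\dots,w_n)$ and
$$W:=(w,w^*):\ Y\to\mathbb{C}^{n+1}\times\mathbb{C}^{n+1}.$$
Then $W$ is a proper holomorphic embedding. It satisfies $W\circ\tau=\sigma\circ W$, where $\sigma(\xi,\eta):=(\overline\eta,\overline\xi)$.

The function $h:=dw_0^*/dw_0$ is holomorphic and has no zeros, and $h^*=1/h$. For $p\in Y$, consider the hyperplane
$$L_p:=\{(\xi,\eta)\ |\ h(p)\xi_0+\eta_0=0\}.$$
It depends holomorphically on $p$, and $\sigma L_p=L_{\tau(p)}$. It is transversal to $W(Y)$ at $W(p)$, since $h\,dw_0+dw_0^*=2\,dw_0^*\ne0$.

By the tubular neighbourhood theorem, the map $(p,v)\mapsto W(p)+v$, $v\in L_p$, takes a neighbourhood of the zero section of the bundle $L$ biholomorphically onto an open set $U\supset W(Y)$. We choose this neighbourhood to be invariant under $(p,v)\mapsto(\tau(p),\sigma v)$. The formula $r(W(p)+v):=p$ then defines a holomorphic map $r: U\to Y$ with
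$$r\circ W={\rm id},\qquad r\circ\sigma=\tau\circ r.$$

{\it Step 2: a holomorphic map from $Y'_3$ to $Y$.} Apply Lemma \ref{holomorphic lemma} to each component of $w$, and put $W':=(w',(w')^*)$. Then $W'\circ\tau'=\sigma\circ W'$ and
\begin{equation}
\label{W estimate}
|W'-W|\le Ct\qquad(0\le y\le3).
\end{equation}
We claim that $W'(Y'_3)\subset U$. By (\ref{W estimate}) and the maximum principle, $W'(Y'_3)$ lies in a fixed closed ball $Q$. The compact set $Q\setminus U$ is disjoint from $W(Y)$. By (C), there is therefore an entire map $P$ with values in some $\mathbb{C}^k$ such that
$$P\circ W=0,\qquad |P|\ge1\ \text{ on }Q\setminus U.$$
By (\ref{W estimate}), we have $|P\circ W'|\le Ct$ on $\partial Y'_3$. By the maximum principle, the same bound holds on all of $Y'_3$. The claim follows as soon as $Ct<1$.

Thus $\Psi:=r\circ W': Y'_3\to Y$ is a well-defined holomorphic map, and $\Psi\circ\tau'=\tau\circ\Psi$. The map $r$ is Lipschitz near the compact set $W(Y_3)$. Hence (\ref{W estimate}) shows that $\Psi$ moves each point of $\{0\le y\le3\}$ by at most $Ct$.

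{\it Step 3: injectivity.} By the Cauchy estimates, $\Psi$ is within $Ct$ of the identity in the $C^1$-norm near $\{y=2\}$. So it maps $\partial Y'_2$ diffeomorphically, with the same orientation, onto the boundary of a compact region $\Omega\subset Y_3$. By Lemma \ref{degree lemma}, $\Psi$ embeds $Y'_2$ onto $\Omega$. Since $\Psi\circ\tau'=\tau\circ\Psi$, it descends to the required embedding $\psi$.
\end{proof}

\section{Constructing the near-conformal diffeomorphism}
\label{sec diffeomorphism}

For $0\le y\le2$, put $e(z):=\psi(z)-z$. This function is smooth up to $y=0$, and $\psi_z\ne0$ there as well, because $\psi$ is an embedding of $N'_2$. From (\ref{psi estimate}) and the Cauchy estimates, we get
\begin{equation}
\label{e estimate}
|e|+y|e_z|+y^2|e_{zz}|\le Ct\qquad(0\le y\le1).
\end{equation}

\subsection{Estimate of $\psi$ near $\Gamma$}

Close to $\Gamma$, estimate (\ref{e estimate}) does not control the distortion of $\psi$. The missing bound comes from applying Lemma \ref{harmonic lemma} to the Green function.

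\begin{lemma}
\label{distortion lemma}
For $0<y\le1$, we have $y\,|\psi_{zz}/\psi_z|\le Ct$.
\end{lemma}
\begin{proof}
Let $G$ be the Dirichlet Green function of $N_4$. It is smooth off the diagonal. We normalize it so that, near the diagonal in the cylinder $\{-a<y<4\}$,
$$G(z,\zeta)=-\log|z-\zeta|+R(z,\zeta)$$
with smooth $R$. Fix a point $p\in A$ at height $y\in(0,1]$, and put
$$u:=G(\cdot,p),\qquad u':=G(\psi(\cdot),\psi(p)).$$
Since $\psi$ is conformal and injective, $u'$ is harmonic on $N'_2\setminus\{p\}$. Near $p$, the difference $\phi=u'-u$ equals
\begin{equation}
\label{regular part}
\phi(z)=-\log\Big|\frac{\psi(z)-\psi(p)}{z-p}\Big|+R(\psi(z),\psi(p))-R(z,p).
\end{equation}
Its singularity at $p$ is thus removable, and Lemma \ref{harmonic lemma} applies with $s=2$.

On $\partial N_2$, the arguments of $G$ stay away from the diagonal, so $|\phi|\le Ct$ there by (\ref{psi estimate}). On $\Gamma$, we have $|u|+|\partial_xu|\le C/{\rm dist}(\cdot,p)$, whence
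$$\|u\|^2_{H^1(\Gamma)}\le C\int_{\mathbb{R}}\frac{dx}{x^2+y^2}\le\frac{C}{y}.$$
Therefore (\ref{harmonic estimate}) gives $|\phi_z(p)|\le Ct/y$.

On the other hand, differentiating (\ref{regular part}) at $z=p$ yields
$$\phi_z(p)=-\frac14\,\frac{\psi_{zz}(p)}{\psi_z(p)}+\big[\psi_z(p)\rho(\psi(p))-\rho(p)\big],\qquad \rho(\zeta):=\partial_zR(z,\zeta)\big|_{z=\zeta}.$$
The function $\rho$ is fixed and smooth. So the bracket is bounded by $C(|e(p)|+|e_z(p)|)$, which is at most $Ct/y$ by (\ref{e estimate}). The lemma follows.
\end{proof}

\subsection{Completing the proof of Theorems \ref{main theorem} and \ref{Lipschitz theorem}}

Fix a smooth function $\kappa(y)$ which equals $1$ for $y\ge-a/3$ and $0$ for $y\le-2a/3$. Define $F: M\to N$ by
\begin{equation}
\label{extension}
F(z):=z+\kappa(y)\big[e(\overline z)+(z-\overline z)\,e_z(\overline z)\big]\qquad(-a\le y\le0),
\end{equation}
and as the identity on the rest of $M$. By (\ref{e estimate}), the bracket is at most $Ct$ in modulus. So, for small $t$, the map $F$ is well defined and smooth. It coincides with $\psi$ on $\Gamma$.

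In the strip $-a\le y\le-a/3$, estimate (\ref{e estimate}) gives $|F_z-1|+|F_{\overline z}|\le Ct$. In the strip $-a/3\le y\le0$, we have $F(z)=\psi(\overline z)+(z-\overline z)\psi_z(\overline z)$, and hence
\begin{equation}
\label{derivatives}
F_z(z)=\psi_z(\overline z)\ne0,\qquad F_{\overline z}(z)=(z-\overline z)\,\psi_{zz}(\overline z).
\end{equation}
By Lemma \ref{distortion lemma}, $|F_{\overline z}|\le Ct\,|F_z|$ in this strip too. Consequently, $F$ is a local diffeomorphism with dilatation
$$K_F=\max_{-a\le y\le0}\Big(\frac{|F_z|+|F_{\overline z}|}{|F_z|-|F_{\overline z}|}\Big)^2\le1+Ct.$$

Being a local diffeomorphism, $F$ has a canonical orientation-preserving lift $Y_0\to Y$, which commutes with $\tau$. By (\ref{derivatives}), the differentials of $F$ and $\psi$ agree on $\Gamma$. So this lift coincides with $\Psi$ on $\partial Y_0=\partial Y'_0$. Apply Lemma \ref{degree lemma} with $\Omega=\Psi(Y'_0)$. It shows that the lift is a bijection, and hence a diffeomorphism, of $Y_0$ onto $\Psi(Y'_0)$. Therefore $F$ is a diffeomorphism of $M$ onto $\psi(M')$.

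The diffeomorphism
$$\beta:=\psi^{-1}\circ F:\ M\to M'$$
is the identity on $\Gamma$. Since $\psi$ is conformal, $\log K_\beta=\log K_F\le Ct$. This proves Theorem \ref{Lipschitz theorem}. In particular,
$$d_T([(M,g)],[(M',g')])\le C\,d_{op}(\Lambda',\Lambda)$$
for all $\Lambda'\in\mathscr{D}^-_{m,\Gamma}$ close to a given $\Lambda\in\mathscr{D}^-_{m,\Gamma}$, and Theorem \ref{main theorem} follows. \qed

\subsection{Remarks on topology and on boundary norms}

The equality $\chi(M')=\chi(M)$ was used only once, to conclude that the count (\ref{zero count}) is zero. Without this assumption, the count is still non-negative. Hence, for small $t$, one always has $\chi(M')\le\chi(M)$, and equality forces $M'$ to be diffeomorphic to $M$. For related results on the stability of topology, see \cite{ZNS} and \cite[Section 5.5]{K}.

In \cite[Lemma 3.1]{K}, the hypothesis on $d_{op}$ is converted into $C^l$-estimates on $\Gamma$ by an equivalence of the norms $H^l\to H^{l-1}$ for different $l$. For general pseudo-differential operators of order one this equivalence fails, as the operators $f\mapsto(f,1)\cos kx$ with $k\to\infty$ show. The proof above uses only the norm $H^1\to L_2$, with Lemma \ref{distortion lemma} taking the place of the higher-order estimates.

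\end{document}
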